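\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^N}
\newcommand{\F}{\mathcal F}
\newcommand{\per}{\mathcal P}
\newcommand{\nl}{\mathcal{NL}}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\h}{\mathcal H^{N-1}}
\newcommand{\dist}{\mathrm d}
\newcommand{\dt}{\,\mathrm dt}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Periodic local minimizers]{A short proof of the existence of periodic local minimizers of the Ohta-Kawasaki functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
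Cristoferi proved that a strictly stable periodic hypersurface of constant mean curvature, rescaled to a small period, lies close to a critical point of the sharp interface Ohta-Kawasaki energy, and that this critical point is an isolated $L^1$-local minimizer among sets with the same period. We give a short self-contained proof. It uses neither the regularity theory for almost minimizers of the perimeter nor the minimality criterion of Acerbi, Fusco and Morini. They are replaced by the compactness of two $BV$ functions, obtained by integrating the competitor along normal segments.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the functional
\begin{equation}\label{eq:F}
\F^\gamma(E):=\per(E)+\gamma\nl(E),\qquad \nl(E):=\int_{\T}|\nabla v^E|^2 .
\end{equation}
Here $\gamma\ge0$, $\per$ is the perimeter in the flat torus $\T=\R^N/\mathbb Z^N$, $N\ge2$, and, with $u^E:=2\chi_E-1$, the potential $v^E$ is determined by
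\[
-\Delta v^E=u^E-\int_{\T}u^E,\qquad \int_{\T}v^E=0 .
\]
It is the sharp interface version of the energy proposed by Ohta and Kawasaki \cite{OK} for diblock copolymers. These materials form nearly periodic patterns whose interfaces resemble surfaces of constant mean curvature, and one would like to find such patterns among the local minimizers of \eqref{eq:F}.

The usual route from stability to minimality goes through regularity theory. For the area functional, minimality of strictly stable surfaces in a uniform neighborhood is due to White \cite{W} and Gro{\ss}e-Brauckmann \cite{GB}, and Morgan and Ros \cite{MR} extended it to $L^1$ neighborhoods for $N\le7$. The second variation of \eqref{eq:F} was computed by Choksi and Sternberg \cite{CS}. Acerbi, Fusco and Morini \cite{AFM} showed that its positivity implies $L^1$-local minimality in every dimension. They first treat $W^{2,p}$-small graphs, and then reduce to this case by means of penalized problems and the regularity of almost minimizers, in the spirit of the selection principle of Cicalese and Leonardi \cite{CL}.

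Cristoferi \cite{Cri} made each stage of that argument uniform with respect to $\gamma$ and to the critical set, and deduced the following theorem. If $\partial E$ is strictly stable and has constant mean curvature, and $\bar\gamma>0$, then for all large $k$ the functional $\F^{\bar\gamma}$ has a locally unique $1/k$-periodic critical point near the $1/k$-rescaling of $E$. It has almost constant mean curvature, and it is an isolated local minimizer among $1/k$-periodic sets.

Our purpose is to prove this result (Theorem~\ref{thm:main}) using only linear elliptic estimates and basic facts about $BV$ functions. We linearize the energy directly along an arbitrary sequence of competitors (Lemma~\ref{lem:key}). To a competitor $G$ of a critical set $F$ we associate two functions on the interface, essentially
\[
h=\int(\chi_G-\chi_F)\dt\qquad\text{and}\qquad f=\int t\,(\chi_G-\chi_F)\dt ,
\]
where $t$ is the normal coordinate. The stabilizing part of the energy controls the gradient of $h$, while the destabilizing part is linear in $f$. For a graph one has $f=h^2/2$. In general $f$ may be much larger on a set of small measure, and this is the difficulty of the $L^1$ problem. But the divergence theorem bounds $f$, as well as $h$, in $BV$ at its natural scale. So $f$ cannot concentrate, and $f=h^2/2$ holds in the limit. Uniform $L^1$-local minimality follows in one step (Proposition~\ref{prop:min}). No penalized problems, flows, or intermediate notions of minimality are needed, nor is the second variation of the nonlocal term.

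The work closest in method is the proof of the quantitative isoperimetric inequality by Hensel and Laux \cite{HL}, which also avoids regularity theory. They treat the ball, replacing the competitor by a $BV$ graph and then by a mollified graph, and estimating both errors. The excess, the weighted volume, the identity \eqref{eq:id}, the height $h$ and the distinction between good and bad normal segments all belong to the relative energy method of \cite{FH,FHLS,HL}; see also \cite{FJ}. Figalli and Zhang \cite{FZ} use $BV$ compactness and rearrangements to obtain a spectral gap near the sphere. The bounds \eqref{eq:CS} are slicing estimates of Jerrard--Soner type, as in \cite{DS}. What we add is the use of the second function $f$, which makes the graph approximations unnecessary, at the price of non-explicit constants.

The other ingredients are known. The expansion \eqref{eq:convex} of the nonlocal term is used in \cite{AFM,J}. The critical points come from a Lyapunov--Schmidt argument (Proposition~\ref{prop:ex}), as in the work of Rizzi \cite{R} on the Schwarz P surface. The rescaling, and the idea of deducing uniqueness from uniform minimality, are taken from \cite{Cri}. No result of the papers just mentioned is used in the proofs.

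\section{Preliminaries}

Integrals over hypersurfaces are taken with respect to $\h$, and integrals without a domain are over $\T$. For a set $F$ of class $C^2$, we write $\nu_F$ for the outer normal, $B_F$ for the second fundamental form of $\partial F$, and $H_F=\dive_\tau\nu_F$ for its mean curvature. The $L^1$ distance modulo translations is
\[
\alpha(F,G):=\min_{z\in\T}|F\triangle(G+z)| .
\]

Besides the inverse function theorem and Schauder's fixed point theorem, we use the following textbook facts, in which $M$ is a smooth closed Riemannian manifold.
\begin{itemize}
\item \emph{Elliptic estimates} \cite[Chapters 6 and 9]{GT}. For $1<p<\infty$ one has $\|\psi\|_{W^{2,p}(M)}\le C(\|\Delta\psi\|_{L^p}+\|\psi\|_{L^p})$. On $\T$ the last term can be dropped if $\psi$ has zero mean. If $a^{ij}$ is uniformly elliptic and bounded in $C^{0,1/2}$, then a $C^2$ solution of $a^{ij}\nabla^2_{ij}\psi=g$ satisfies $\|\psi\|_{C^{2,1/2}}\le C(\|g\|_{C^{0,1/2}}+\|\psi\|_{\infty})$. The map $1-\Delta:C^{2,1/2}(M)\to C^{0,1/2}(M)$ is an isomorphism.
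\item \emph{$BV$ functions} \cite[Chapter 3]{AFP}. The space $BV(M)$ embeds compactly in $L^1(M)$, and $BV(\T)$ embeds continuously in $L^{N/(N-1)}(\T)$. Every set of finite perimeter in $\T$ is an $L^1$ limit of smooth open sets whose perimeters converge to its own.
\end{itemize}

\subsection{The area functional}

Throughout the paper $E\subset\T$ is a fixed smooth open set with nonempty boundary $\Sigma$, and $\nu:=\nu_E$. We assume that $E$ is \emph{critical and strictly stable for the area functional}. This means that $H_E$ is constant and that
\begin{equation}\label{eq:stable}
Q(\varphi):=\int_\Sigma\bigl(|\nabla_\tau\varphi|^2-|B_E|^2\varphi^2\bigr)>0\qquad\text{for all }\varphi\in T^\perp\setminus\{0\},
\end{equation}
where $T^\perp:=\{\varphi\in H^1(\Sigma):\int_\Sigma\varphi=0,\ \int_\Sigma\varphi\nu=0\}$.

Fix $r>0$ such that $\Phi_E(x,t):=x+t\nu(x)$ embeds $\Sigma\times[-r,r]$ in $\T$. For $\psi\in C^1(\Sigma)$ with $|\psi|<r$, let $E_\psi$ be the set that is given by $t<\psi(x)$ in this collar and agrees with $E$ outside it. Its boundary is parametrized by $p_\psi(x):=x+\psi(x)\nu(x)$, and it is of class $C^2$ exactly when $\psi$ is. We put $\dist_{C^j}(E_\psi,E):=\|\psi\|_{C^j(\Sigma)}$, and use the same notation for normal graphs over other smooth sets. The mean curvature of a normal graph has the classical form
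\begin{equation}\label{eq:H}
H(\psi):=H_{E_\psi}\circ p_\psi=-a^{ij}(x,\psi,\nabla_\tau\psi)\nabla^2_{ij}\psi+a^0(x,\psi,\nabla_\tau\psi).
\end{equation}
The coefficients are smooth, $a^{ij}(x,0,0)$ is the inverse metric of $\Sigma$, and the linearization at $\psi=0$ is $L:=-\Delta_\Sigma-|B_E|^2$.

\subsection{The functional $\F^\gamma$}

\begin{definition}
A set $F$ of class $C^2$ is \emph{critical} for $\F^\gamma$ if $H_F+4\gamma v^F$ equals a constant on $\partial F$. We call this constant its \emph{multiplier}.
\end{definition}

By the $W^{2,2N}$ estimate there is a constant $C_N$ such that, for all measurable sets $F$ and $G$,
\begin{equation}\label{eq:v}
\|v^F\|_{C^1}\le C_N,\qquad \|v^F-v^G\|_{C^1}\le C_N|F\triangle G|^{1/(2N)} .
\end{equation}
If $|G|=|F|$, then $-\Delta(v^G-v^F)=2(\chi_G-\chi_F)$, and expanding the square gives
\begin{equation}\label{eq:convex}
\nl(G)-\nl(F)=4\int(\chi_G-\chi_F)\,v^F+\int|\nabla(v^G-v^F)|^2 .
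\end{equation}

The $1/k$-periodic subsets of $\T$ are the sets $G^k:=\{y:ky\in G\}$ with $G\subset\T$. We have $\per(G^k)=k\per(G)$, $H_{G^k}(y)=kH_G(ky)$ and $v^{G^k}(y)=k^{-2}v^G(ky)$. Therefore
\begin{equation}\label{eq:scale}
\F^{\gamma}(G^k)=k\,\F^{\gamma/k^3}(G),\qquad |G^k|=|G|,\qquad \alpha(F^k,G^k)=\alpha(F,G),
\end{equation}
and $G^k$ is critical for $\F^\gamma$ if and only if $G$ is critical for $\F^{\gamma/k^3}$.

\section{Variations and compactness}\label{sec:key}

In this section only the smoothness of $E$ is used. Let $F=E_\psi$ with $\|\psi\|_{C^2}$ small; the constants $C$ below do not depend on $F$. The map
\[
\Phi(x,t):=p_\psi(x)+t\,\nu_F(p_\psi(x)),\qquad (x,t)\in\Sigma\times[-r,r],
\]
tends to $\Phi_E$ in $C^1$ as $\psi\to0$ in $C^2$. Hence it is an embedding, $D\Phi$ and its inverse are bounded by $C$, and its Jacobian $J$ satisfies $1/C\le J\le C$. Let $d$ be the signed distance from $\partial F$, negative in $F$. Then $\Phi$ maps $\Sigma\times(-r,r)$ onto $U:=\{|d|<r\}$, with $d\circ\Phi=t$ and $\nabla d\circ\Phi=\nu_F\circ p_\psi$. Thus $d\in C^2(U)$ and
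\begin{equation}\label{eq:lap}
\Delta d\,(\Phi(x,t))=\sum_{i=1}^{N-1}\frac{\kappa_i}{1+t\kappa_i}=H_F-t|B_F|^2+O(t^2),
\end{equation}
where the principal curvatures $\kappa_i$ of $\partial F$, as well as $H_F$ and $B_F$, are evaluated at $p_\psi(x)$.

Fix a smooth function $\theta:\R\to\R$ such that $\theta(t)=t$ for $|t|\le r/2$, $0\le\theta'\le1$, and $\theta'$ has compact support in $(-r,r)$. The truncated distance
\[
\rho=\rho_F:=\theta(d)
\]
is bounded by $C$ in $C^2(\T)$, and $\rho_F\to\rho_E$ in $C^1$ as $\psi\to0$ in $C^2$. Moreover $|\nabla\rho|\le1$ everywhere, and $\nabla\rho=\nu_F$ on $\partial F$.

\begin{definition}
Let $G$ be a set of finite perimeter and let $w:=\chi_G-\chi_F$. The \emph{excess} and the \emph{weighted volume} of $G$ relative to $F$ are
\[
\E:=\int_{\partial^*G}(1-\nabla\rho\cdot\nu_G),\qquad \D:=\int\rho w=\int_{G\triangle F}|\rho| .
\]
\end{definition}

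These quantities satisfy
\begin{equation}\label{eq:control}
\int_{\partial^*G}|\nu_G-\nabla\rho|^2\le2\E,\qquad |G\triangle F|^2\le C\D .
\end{equation}
The first inequality holds because $|\nabla\rho|\le1$. For the second, note that $|\{|\rho|<s\}|\le Cs$, so that $|G\triangle F|\le Cs+\D/s$ for all $s>0$. Finally, the divergence theorem in $G$ and in $F$ gives, for every $\eta\in C^1(\T)$,
\begin{equation}\label{eq:id}
\int_{\partial^*G}\eta-\int_{\partial F}\eta=\int_{\partial^*G}\eta\,(1-\nabla\rho\cdot\nu_G)+\int w\dive(\eta\nabla\rho).
\end{equation}
In particular,
\begin{equation}\label{eq:per}
\per(G)-\per(F)=\E+\int w\,\Delta\rho .
\end{equation}

The next lemma says that any set with $\E+\D=O(\sigma^2)$ behaves, as $\sigma\to0$, like the normal graph of $\sigma\varphi$ for some $\varphi\in H^1(\Sigma)$.

\begin{lemma}\label{lem:key}
Let $F_n=E_{\psi_n}$ with $\psi_n\to0$ in $C^2$, and let $G_n$ be sets of finite perimeter. Denote by $\rho_n,w_n,\E_n,\D_n$ the corresponding objects, and suppose that $\E_n+\D_n\le C\sigma_n^2$, where $0<\sigma_n\to0$. Then there is $\varphi\in H^1(\Sigma)$ such that, along a subsequence,
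\begin{equation}\label{eq:lim}
\frac1{\sigma_n}\int w_n\eta_n\to\int_\Sigma\varphi\,\eta,\qquad
\frac1{\sigma_n^2}\int\rho_nw_n\eta_n\to\frac12\int_\Sigma\varphi^2\eta
\end{equation}
whenever $\eta_n\to\eta$ in $C^0(\T)$, and
\begin{equation}\label{eq:lsc}
\frac12\int_\Sigma|\nabla_\tau\varphi|^2\le\liminf_{n\to\infty}\frac{\E_n}{\sigma_n^2} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $G_n$ is open and smooth. Indeed, by \eqref{eq:per}, an error of $\sigma_n^3$ in $L^1$ and in perimeter affects neither the hypotheses nor the conclusions. We omit the index $n$ when no confusion can arise. By \eqref{eq:control}, $\int|w|\le C\sigma$.

\smallskip
\emph{Step 1: two consequences of \eqref{eq:id}.} For a fixed $\eta\in C^1(\T)$ the right-hand side of \eqref{eq:id} tends to zero. Hence $\per(G_n)\le C$ and, by density,
\begin{equation}\label{eq:area}
\int_{\partial G_n}\eta_n\to\int_\Sigma\eta\qquad\text{whenever }\eta_n\to\eta\text{ in }C^0(\T).
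\end{equation}
The choice $\eta=\rho^2$ gives instead
\begin{equation}\label{eq:height}
\int_{\partial G}\rho^2\le C(\E+\D)\le C\sigma^2 .
\end{equation}
Since $\rho=0$ on $\partial F$, it follows that $\|\rho^2w\|_{BV(\T)}\le C\D+\int_{\partial G}\rho^2\le C\sigma^2$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{eq:cubic}
\int\rho^2|w|\le C|G\triangle F|^{1/N}\sigma^2=o(\sigma^2).
\end{equation}

\smallskip
\emph{Step 2: compactness.} For $x\in\Sigma$ define
\[
h(x):=\int_{-r}^rw(\Phi(x,t))\,\theta'(t)\dt,\qquad
f(x):=\int_{-r}^rw(\Phi(x,t))\,\theta(t)\theta'(t)\dt .
\]
Then $\|h\|_{L^1}\le C\sigma$ and $\|f\|_{L^1}\le C\sigma^2$. Given a smooth tangent field $Y$ on $\Sigma$, define a continuous field $\widetilde Y$ on $\T$ by
\[
\widetilde Y\circ\Phi:=\theta'(t)\,J^{-1}D_x\Phi[Y],\qquad \widetilde Y:=0\ \text{ outside }U .
\]
We claim that
\begin{equation}\label{eq:div}
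\int_\Sigma h\dive_\tau Y=\int_{\partial G}\widetilde Y\cdot\nu_G,\qquad
\int_\Sigma f\dive_\tau Y=\int_{\partial G}\rho\,\widetilde Y\cdot\nu_G .
\end{equation}
The term $\chi_F\circ\Phi$ does not depend on $x$, so it contributes nothing to the left-hand sides. For the term $\chi_G\circ\Phi$, apply the divergence theorem in $\Phi^{-1}(G\cap U)\subset\Sigma\times(-r,r)$ to the fields $\theta'(t)Y(x)$ and $\theta(t)\theta'(t)Y(x)$. The resulting fluxes are the right-hand sides, because $\Phi$ transforms the vector area element by $J(D\Phi)^{-T}$.

Since $d\circ\Phi=t$, we have $\widetilde Y\cdot\nabla\rho=0$. So we may replace $\nu_G$ by $\nu_G-\nabla\rho$ in \eqref{eq:div}, and \eqref{eq:control} yields
\begin{equation}\label{eq:CS}
\Bigl(\int_\Sigma h\dive_\tau Y\Bigr)^2\le2\E\int_{\partial G}|\widetilde Y|^2,\qquad
\Bigl(\int_\Sigma f\dive_\tau Y\Bigr)^2\le2\E\int_{\partial G}\rho^2|\widetilde Y|^2 .
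\end{equation}
Now $|\widetilde Y|\le C\|Y\|_\infty$. By the perimeter bound and \eqref{eq:height}, both $h_n/\sigma_n$ and $f_n/\sigma_n^2$ are therefore bounded in $BV(\Sigma)$. Along a subsequence,
\[
h_n/\sigma_n\to\varphi,\qquad f_n/\sigma_n^2\to\zeta\qquad\text{in }L^1(\Sigma).
\]
As $\Phi_n\to\Phi_E$ in $C^1$, the fields $\widetilde Y_n$ converge uniformly to a field that equals $Y$ on $\Sigma$. Thus \eqref{eq:area} and the first inequality in \eqref{eq:CS} give
\[
\Bigl(\int_\Sigma\varphi\dive_\tau Y\Bigr)^2\le2\Bigl(\liminf_{n\to\infty}\frac{\E_n}{\sigma_n^2}\Bigr)\int_\Sigma|Y|^2
\]
for all $Y$. This shows that $\nabla_\tau\varphi\in L^2$ and proves \eqref{eq:lsc}.

\smallskip
\emph{Step 3: $\zeta=\varphi^2/2$.} The set $S:=\{y\in\partial G\cap U:\nabla\rho\cdot\nu_G\le0\}$ has area at most $\E$. Let $Z\subset\Sigma$ be its image under the projection $\Phi(x,t)\mapsto x$. Then $\h(Z)\le C\E\to0$.

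If $x\notin Z$, then whenever the segment $t\mapsto\Phi(x,t)$, $|t|<r$, meets $\partial G$, it crosses transversally from the inside of $G$ to the outside. This can happen at most once. Hence $\{t:\Phi(x,t)\in G\}=(-r,s)$ for some $s\in[-r,r]$, and
\[
h(x)=\int_0^s\theta'\dt=\theta(s),\qquad f(x)=\int_0^s\theta\theta'\dt=\tfrac12\theta(s)^2 .
\]
So $f_n/\sigma_n^2=\frac12(h_n/\sigma_n)^2$ outside $Z_n$. Passing to the limit in measure, we obtain $\zeta=\varphi^2/2$. In particular $\varphi\in L^2$, and so $\varphi\in H^1(\Sigma)$.

\smallskip
\emph{Step 4: proof of \eqref{eq:lim}.} The functions $w_n/\sigma_n$ and $\rho_nw_n/\sigma_n^2$ are bounded in $L^1(\T)$, so it suffices to consider $\eta_n=\eta\in C^1(\T)$. On $\Sigma\times(-r,r)$ we have, uniformly,
\[
|\eta(\Phi(x,t))J(x,t)-\eta(x)\theta'(t)|\le o(1)+C|\theta(t)| ,
\]
because $\Phi_n\to\Phi_E$ in $C^1$, the corresponding difference for $\Phi_E$ vanishes at $t=0$, and $|t|\le2|\theta(t)|$. Outside $U$ we have $|\rho|\ge r/2$. Changing variables in $U$ and using \eqref{eq:cubic}, we get
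\begin{align*}
\Bigl|\int w\eta-\int_\Sigma h\eta\Bigr|&\le\int\bigl(o(1)+C|\rho|\bigr)|w|=o(\sigma),\\
\Bigl|\int\rho w\eta-\int_\Sigma f\eta\Bigr|&\le\int\bigl(o(1)+C|\rho|\bigr)|\rho w|=o(\sigma^2).
\end{align*}
Together with Steps 2 and 3, this proves \eqref{eq:lim}.
\end{proof}

\section{Results}

\subsection{Uniform local minimality}

Uniqueness is to be proved in a $C^1$ neighborhood of $E$, so we first record a routine bootstrap (compare \cite[Lemma 4.2]{Cri}).

\begin{lemma}\label{lem:C2}
If $E_{\psi_n}$ is critical for $\F^{\gamma_n}$, $\gamma_n\to0$ and $\psi_n\to0$ in $C^1$, then the multipliers $\lambda_n$ are bounded and $\psi_n\to0$ in $C^2$.
\end{lemma}

\begin{proof}
By criticality and \eqref{eq:v}, $H(\psi_n)-\lambda_n\to0$ in $C^1(\Sigma)$. By \eqref{eq:H}, $H(\psi_n)\ge-C$ at a maximum point of $\psi_n$, and $H(\psi_n)\le C$ at a minimum point. So $\lambda_n$ is bounded, and \eqref{eq:H} gives $|\Delta_\Sigma\psi_n|\le o(1)|\nabla^2\psi_n|+C$. The $W^{2,p}$ estimate then bounds $\psi_n$ in $W^{2,2N}(\Sigma)\subset C^{1,1/2}(\Sigma)$. Consequently the coefficients in \eqref{eq:H} are bounded in $C^{0,1/2}$, and $\psi_n$ is bounded in $C^{2,1/2}$. We conclude by the Arzel\`a--Ascoli theorem.
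\end{proof}

\begin{proposition}\label{prop:min}
There is $\delta\in(0,r)$, depending only on $E$, with the following property. If $0\le\gamma\le\delta$ and $F=E_\psi$ is critical for $\F^\gamma$, with $\|\psi\|_{C^1}\le\delta$, then
\[
\F^\gamma(G)\ge\F^\gamma(F)+\delta\,\alpha(F,G)^2
\]
for every $G\subset\T$ such that $|G|=|F|$ and $\alpha(F,G)\le\delta$.
\end{proposition}

\begin{proof}
Otherwise there are $\gamma_n\to0$, critical sets $F_n=E_{\psi_n}$ of $\F^{\gamma_n}$ with $\psi_n\to0$ in $C^1$, and sets $G_n$ with $|G_n|=|F_n|$ and $\alpha_n:=\alpha(F_n,G_n)\to0$, such that
\begin{equation}\label{eq:contra}
\F^{\gamma_n}(G_n)<\F^{\gamma_n}(F_n)+\alpha_n^2/n .
\end{equation}
In particular $\alpha_n>0$ and $G_n$ has finite perimeter. By Lemma~\ref{lem:C2}, $\psi_n\to0$ in $C^2$, so we can use the notation of Section~\ref{sec:key}.

\smallskip
\emph{Step 1: choice of the translation.} Translate $G_n$ so that the function $z\mapsto\int_{G_n}\rho_n(\cdot+z)$ attains its minimum at $z=0$. Equivalently, $G_n$ has the least weighted volume among its translates. Put $\sigma_n:=\sqrt{\D_n}$. Then $\sigma_n^2\le C\alpha_n$ by minimality, and $\alpha_n\le C\sigma_n$ by \eqref{eq:control}. Hence $0<\sigma_n\to0$. Differentiating in $z$ gives $\int_{G_n}\nabla\rho_n=0$, while $\int_{F_n}\nabla\rho_n=\int_{\partial F_n}\rho_n\nu_{F_n}=0$. Together with the volume constraint, this says that
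\begin{equation}\label{eq:orth}
\int w_n=0,\qquad\int w_n\nabla\rho_n=0 .
\end{equation}

\smallskip
\emph{Step 2: bound on the excess.} Let $g_n:=\Delta\rho_n+4\gamma_nv^{F_n}-\lambda_n$, where $\lambda_n$ is the multiplier of $F_n$. By \eqref{eq:per}, \eqref{eq:convex}, \eqref{eq:orth} and \eqref{eq:contra},
\[
\E_n+\int w_ng_n\le\F^{\gamma_n}(G_n)-\F^{\gamma_n}(F_n)\le o(\sigma_n^2).
\]
Let $V\in C^\infty(\T)$ be an extension of $|B_E|^2$. Then, uniformly on $\T$,
\[
|g_n+V\rho_n|\le\bigl(o(1)+C|\rho_n|\bigr)|\rho_n| .
\]
Where $|\rho_n|\ge r/2$ this holds because $g_n$ is bounded. Elsewhere $\rho_n$ is the signed distance, and the bound follows from \eqref{eq:lap}, since $g_n=0$ and $|B_{F_n}|^2=V+o(1)$ on $\partial F_n$, and $\gamma_n\|\nabla v^{F_n}\|_\infty\to0$. As $\rho_nw_n\ge0$ and $\int\rho_nw_n=\sigma_n^2$, we obtain
\begin{equation}\label{eq:final}
\E_n\le\int\bigl(V+C|\rho_n|\bigr)\rho_nw_n+o(\sigma_n^2).
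\end{equation}

\smallskip
\emph{Step 3: passage to the limit.} By \eqref{eq:final}, $\E_n\le C\sigma_n^2$, so Lemma~\ref{lem:key} provides a function $\varphi\in H^1(\Sigma)$. The first limit in \eqref{eq:lim} and \eqref{eq:orth} show that $\varphi\in T^\perp$. The second limit, with $\eta_n=1$, gives $\int_\Sigma\varphi^2=2$. Finally, $V+C|\rho_n|$ converges uniformly to a function that equals $|B_E|^2$ on $\Sigma$. Dividing \eqref{eq:final} by $\sigma_n^2$ and using \eqref{eq:lim} and \eqref{eq:lsc}, we find $Q(\varphi)\le0$. This contradicts \eqref{eq:stable}.
\end{proof}

\subsection{A family of critical points}

\begin{proposition}\label{prop:ex}
For every sufficiently small $\gamma\ge0$ there is $\psi_\gamma$, with $\|\psi_\gamma\|_{C^{2,1/2}}\le C\gamma$, such that $E_{\psi_\gamma}$ is critical for $\F^\gamma$ and has volume $|E|$.
\end{proposition}

\begin{proof}
\emph{Step 1: prescribing the mean curvature.} Let $W\subset\R^N$ be the span of the vectors $\nu(x)$, $x\in\Sigma$. The form $b\mapsto\int_\Sigma(b\cdot\nu)^2$ is positive definite on $W$. Consider the map
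\[
\mathcal M(\psi,\mu,b):=\Bigl(H(\psi)-H_E-\mu-b\cdot\nu,\ \ |E_\psi|-|E|,\ \ \int_\Sigma\psi\nu\Bigr)
\]
from a neighborhood of the origin in $C^{2,1/2}(\Sigma)\times\R\times W$ to $C^{0,1/2}(\Sigma)\times\R\times W$. It is smooth, $\mathcal M(0)=0$, and its differential at the origin is
\[
(\varphi,\mu,b)\mapsto\Bigl(L\varphi-\mu-b\cdot\nu,\ \int_\Sigma\varphi,\ \int_\Sigma\varphi\nu\Bigr).
\]
This is a compact perturbation of the isomorphism $(\varphi,\mu,b)\mapsto(\varphi-\Delta_\Sigma\varphi,\mu,b)$, so it is invertible if it is injective. An element of its kernel has $\varphi\in T^\perp$ and $Q(\varphi)=\int_\Sigma\varphi(\mu+b\cdot\nu)=0$. Hence $\varphi=0$ and $\mu+b\cdot\nu=0$. Since $\int_\Sigma\nu=0$, we get $\mu=0$ and then $b=0$. Thus $\mathcal M$ has a smooth local inverse.

\smallskip
\emph{Step 2: a fixed point.} By \eqref{eq:v} there is $A$ such that $v^{E_\psi}\circ p_\psi$ belongs to
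\[
K:=\{g:\|g\|_{C^{0,1}(\Sigma)}\le A\}
\]
whenever $\|\psi\|_{C^1}<r$. The set $K$ is convex and compact in $C^{0,1/2}(\Sigma)$, and on $K$ this topology coincides with the uniform one. For $\gamma$ small and $g\in K$ let $(\psi,\mu,b):=\mathcal M^{-1}(-4\gamma g,0,0)$, so that $\|\psi\|_{C^{2,1/2}}\le C\gamma$. The map $g\mapsto v^{E_\psi}\circ p_\psi$ sends $K$ to itself and is continuous by \eqref{eq:v}. By Schauder's theorem it has a fixed point. The corresponding set $F=E_\psi$ has volume $|E|$ and satisfies
\begin{equation}\label{eq:mult}
H_F+4\gamma v^F=\mu+b\cdot(\nu\circ p_\psi^{-1})\qquad\text{on }\partial F .
\end{equation}

\smallskip
\emph{Step 3: $b=0$.} The divergence theorems in $F$ and on $\partial F$ give $\int_{\partial F}\nu_F=0$ and $\int_{\partial F}H_F\nu_F=0$. Moreover,
\[
\int_{\partial F}v^F\nu_F=\int\chi_F\nabla v^F=-\frac12\int\Delta v^F\,\nabla v^F=\frac14\int\nabla|\nabla v^F|^2=0 .
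\]
Multiplying \eqref{eq:mult} by $b\cdot\nu_F$ and integrating, we therefore obtain
\[
0=\int_{\partial F}\bigl(b\cdot(\nu\circ p_\psi^{-1})\bigr)(b\cdot\nu_F)=\int_\Sigma(b\cdot\nu)^2+O(\gamma)|b|^2 .
\]
Since $b\in W$, this forces $b=0$ for small $\gamma$. So $F$ is critical.
\end{proof}

\subsection{Periodic local minimizers}

We can now prove the main theorem of \cite{Cri}.

\begin{theorem}\label{thm:main}
Suppose that the smooth set $E\subset\T$ has constant mean curvature and satisfies \eqref{eq:stable}. There are $\delta,\varepsilon_0>0$, depending only on $E$, for which the following holds. Given $\bar\gamma>0$ and $\varepsilon>0$, there is $\bar k$ such that, for every integer $k\ge\bar k$, the functional $\F^{\bar\gamma}$ has a $1/k$-periodic critical set $F$ with $|F|=|E|$ and
\begin{itemize}
\item[(i)] $\dist_{C^0}(F,E^k)<\varepsilon/k$,
\item[(ii)] $\dist_{C^1}(F,E^k)<\varepsilon$,
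\item[(iii)] $\|\nabla_\tau H_F\|_{L^\infty(\partial F)}<5C_N\bar\gamma/k$.
\end{itemize}
The set $F$ is an isolated local minimizer among $1/k$-periodic sets. More precisely,
\begin{equation}\label{eq:main}
\F^{\bar\gamma}(G)\ge\F^{\bar\gamma}(F)+k\,\delta\,\alpha(F,G)^2
\end{equation}
for every $1/k$-periodic set $G$ with $|G|=|F|$ and $\alpha(F,G)\le\delta$. Finally, $F$ is unique: every $1/k$-periodic critical set of $\F^{\bar\gamma}$ that has volume $|E|$ and satisfies {\rm(i)} and {\rm(ii)} with $\varepsilon_0$ in place of $\varepsilon$ is a translate of $F$.
\end{theorem}

\begin{proof}
Take $\delta$ from Proposition~\ref{prop:min}. Choose $\varepsilon_0\le\delta/2$ so small that the $\varepsilon_0$-neighborhood of $\Sigma$ has volume at most $\delta$. Let $\gamma:=\bar\gamma k^{-3}$. For all large $k$ we have $\gamma\le\delta$, and Proposition~\ref{prop:ex} provides $\psi=\psi_\gamma$ with $\|\psi\|_{C^1}<\min\{\varepsilon,\varepsilon_0\}$. Set $F:=(E_\psi)^k$. By scaling, $F$ is critical for $\F^{\bar\gamma}$ and $|F|=|E|$.

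The boundary of $F$ is the normal graph of $k^{-1}\psi(k\,\cdot)$ over $\partial E^k$, which gives (i) and (ii). By criticality and \eqref{eq:v},
\[
|\nabla_\tau H_F|\le4\bar\gamma\|\nabla v^F\|_\infty=\frac{4\bar\gamma}k\|\nabla v^{E_\psi}\|_\infty\le\frac{4C_N\bar\gamma}k ,
\]
which gives (iii). Inequality \eqref{eq:main} is Proposition~\ref{prop:min} for $E_\psi$, rescaled by \eqref{eq:scale}.

A set as in the uniqueness statement has the form $(E_{\psi'})^k$, where $E_{\psi'}$ is critical for $\F^\gamma$ and has volume $|E|$, with $\|\psi'\|_\infty<\varepsilon_0$ and $\|\nabla_\tau\psi'\|_\infty<\varepsilon_0$. Then $\|\psi'\|_{C^1}\le\delta$ and $|E_\psi\triangle E_{\psi'}|\le\delta$. So Proposition~\ref{prop:min} applies to each of $E_\psi$ and $E_{\psi'}$, with the other as competitor. Adding the two inequalities gives $\alpha(E_\psi,E_{\psi'})=0$.
\end{proof}

\begin{remark}
The statement in \cite{Cri} speaks simply of a unique $1/k$-periodic set satisfying (i)--(iii). This cannot be taken literally, since $E^k$ and its small translates satisfy these three conditions as well. The uniqueness proved in \cite[Section 4.3]{Cri} is among critical sets of volume $|E|$ in a sufficiently small $C^1$ neighborhood, and it is measured by $\alpha$, that is, up to translations. Theorem~\ref{thm:main} makes these qualifications explicit.
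\end{remark}

\end{document}
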